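# The operators $Q_{m,0}$ without the Stanley–Macdonald Pieri rules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garsia, Haglund, Xin and Zabrocki [5] proved that the operators $Q_{m,0}$ act diagonally on the modified Macdonald basis, and obtained their eigenvalues from the Stanley–Macdonald Pieri rules. We give a short proof that uses no Pieri formula. Its only input from Macdonald theory is the pair of eigenvalue equations for $D_0$ and $D_0^*$. The products of the two Pieri coefficients along the edges of Young's lattice satisfy three elementary relations. The residues of the generating function of the claimed eigenvalues satisfy them too, and the relations have only one solution. The corner weight Pieri formula and the standard tableaux expansion of [5] follow as consequences.

## I. Introduction

Let $\Lambda$ be the ring of symmetric functions over $\mathbb Q(q,t)$. Put $M=(1-q)(1-t)$, $\widetilde M=M/qt$ and $\Omega[X]=\sum_{n\ge0}h_n[X]$. We work with the operators of [6] given in plethystic notation by

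$$
D_kF[X]=F\big[X+\tfrac Mz\big]\,\Omega[-zX]\Big|_{z^k},\qquad
D_k^*F[X]=F\big[X-\tfrac{\widetilde M}z\big]\,\Omega[zX]\Big|_{z^k}. \tag{I.1}
$$

Partitions are drawn as French diagrams, and the cell in row $i$ and column $j$ is identified with the monomial $q^{j-1}t^{i-1}$. Let $B_\mu(q,t)$ be the sum of the cells of $\mu$, and let $D_\mu=MB_\mu-1$. The modified Macdonald polynomials $\widetilde H_\mu$, homogeneous of degree $|\mu|$, form a basis of $\Lambda$ and satisfy [6]

$$
D_0\widetilde H_\mu=\big(1-MB_\mu(q,t)\big)\widetilde H_\mu,\qquad
D_0^*\widetilde H_\mu=\big(1-\widetilde MB_\mu(1/q,1/t)\big)\widetilde H_\mu. \tag{I.2}
$$

These are the plethystic forms, at $(q,t)$ and at $(1/q,1/t)$, of the difference equation by which Macdonald constructs his polynomials [9, VI.3–4]. Our proof of the main theorem assumes nothing else about them.

As usual, $\Delta_F\widetilde H_\mu=F[B_\mu]\widetilde H_\mu$, and $\nabla$ multiplies $\widetilde H_\mu$ by the product of the cells of $\mu$. We write $e_1$ also for multiplication by $e_1$, and $e_1^\perp=\partial/\partial p_1$. The operators of [5] that concern us are

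$$
\begin{aligned}
Q_{0,1}&=-e_1, & Q_{a+1,1}&=\tfrac1M[Q_{a,1},D_0],\\
Q_{0,-1}&=-Me_1^\perp,\qquad & Q_{b+1,-1}&=\tfrac1M[D_0,Q_{b,-1}],
\end{aligned} \tag{I.3}
$$

together with $Q_{m,0}=\frac1M[Q_{m,-1},Q_{0,1}]$. The main theorem of [5], stated there as Theorems I.1 and I.4, is the following.

**Theorem I.1.** *For all $a,b\ge0$ with $m=a+b\ge1$,*

$$
\tfrac1M[Q_{b,-1},Q_{a,1}]\;=\;Q_{m,0}\;=\;\tfrac{qt}{qt-1}\,\Delta_{h_m[(MX-1)(1/qt-1)]}. \tag{I.4}
$$

The order in the commutator is that of formulas 2.11 and 2.15 of [5]. It is printed reversed in formula I.27 there.

The proof in [5] first shows that the commutator is diagonal, by an induction with the Jacobi identity. It then finds the eigenvalues by acting on $e_n[X/M]$ and applying two summation formulas. Those formulas come from the corner weight forms of the Pieri coefficients ([8] and [5, §3]). These in turn come from Macdonald's Pieri rule and norm formula [9, VI.6], by cancelling arm and leg factors.

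In another normalization, I.4 is one of the relations for the action on the $K$-theory of Hilbert schemes found by Feigin–Tsymbaliuk [3] and Schiffmann–Vasserot [13]; see also [10]. The shortest earlier argument we know belongs to that circle of ideas. One multiplies the two explicit Pieri coefficients of an edge, recognizes a residue of

$$
\Psi_\mu(z)=\Omega\big[z(1/qt-1)D_\mu\big], \tag{I.5}
$$

and sums the residues. The work then lies in establishing the explicit coefficients. Another route transports the commutator of $D_a$ and $D_b^*$ by an identity of [6] that contains Macdonald–Koornwinder duality; compare [7, §3].

We replace the explicit coefficients by a uniqueness statement with a proof of a few lines. Let $A(\mu)$ and $R(\mu)$ be the sets of addable and removable cells of $\mu$. An *edge weight* is a function $\kappa(\nu,x)\in\mathbb Q(q,t)$, defined for all partitions $\nu$ and all $x\in A(\nu)$. Its moments at $\mu$ are

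$$
S_k(\kappa,\mu)=\sum_{x\in A(\mu)}x^k\,\kappa(\mu,x)-\sum_{y\in R(\mu)}y^k\,\kappa(\mu-y,y). \tag{I.6}
$$

Call $\kappa$ *balanced* if, for all $\mu,\nu$ and all distinct $x,y\in A(\nu)$,

$$
\begin{gathered}
a)\ \ S_0(\kappa,\mu)=1,\qquad\qquad b)\ \ S_1(\kappa,\mu)=-D_\mu,\\
c)\ \ \kappa(\nu+y,x)\,\kappa(\nu+x,y)=\kappa(\nu,x)\,\kappa(\nu,y).
\end{gathered} \tag{I.7}
$$

**Theorem I.2.** *Two balanced edge weights, one of which never vanishes, are equal.*

We will check that the products of Pieri coefficients and the residues of $\Psi_\mu$ are both balanced. Theorem I.1 is then the equality of their higher moments.

Several ingredients are borrowed. The commutators of Section 1 are known [1], [2], [6], and we reprove the cases needed. Reading a commutator on the diamonds of a lattice is the method of differential posets [14]. Diagonal operators are built from such commutators in [4], and the two lowest commutators already play a special role in [3, §4]. Describing matrix entries by residues is standard for quantum toroidal algebras; see for instance [11, §5.2]. The uniqueness results closest to ours are those of Petrov [12] and Zhou–Zhou [15, §4], which determine weights of cells on the Jack graph when the edge multiplicities are given. Our contribution is Theorem I.2, in which the edge weights themselves are unknown, and its use in place of the Pieri rules. We know of no earlier source for it.

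There are three sections. The first collects elementary facts, with proofs. The second proves Theorems I.2 and I.1. The third, which is not needed for them, deduces the Pieri formulas and the tableaux expansion of [5].

## 1. Preliminaries

We use the rule $\Omega[Y+Z]=\Omega[Y]\,\Omega[Z]$, and $\Omega[\pm u]=(1-u)^{\mp1}$ for a monomial $u$. For example,

$$
\Omega[Mu]=\frac{(1-qu)(1-tu)}{(1-u)(1-qtu)}=1+\frac M{1-qt}\sum_{n\ge1}\big(1-(qt)^n\big)u^n. \tag{1.1}
$$

**Proposition 1.1.** *We have*

$$
\begin{gathered}
(i)\ \ [e_1^\perp,e_1]=1,\qquad (ii)\ \ [D_k,e_1]=MD_{k+1},\qquad (iii)\ \ [D_k,e_1^\perp]=D_{k-1},\\
(iv)\ \ [D_0^*,[D_0,Z]]=M\widetilde M\,Z\quad\text{for } Z=e_1\text{ and }Z=e_1^\perp.
\end{gathered} \tag{1.2}
$$

**Proof.** Parts $(i)$ and $(iii)$ are the Leibniz rule, since $e_1^\perp\Omega[-zX]=-z\,\Omega[-zX]$. Part $(ii)$ follows from $e_1[X+M/z]=e_1+M/z$.

For $(iv)$, put $G(z,w)=F[X+M/z-\widetilde M/w]\,\Omega[(w-z)X]$. In each degree in $X$ this is a Laurent polynomial in $z,w$. By I.1,

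$$
[D_0^*,D_k]F=G(z,w)\Big(\Omega[\widetilde Mz/w]-\Omega[Mw/z]\Big)\Big|_{z^kw^0}.
$$

By 1.1, the difference in parentheses is $\frac M{1-qt}\sum_{n\in\mathbb Z}\big((qt)^n-1\big)(w/z)^n$. Taking the coefficient of $w^0$ therefore gives $\frac M{1-qt}\big(G(z,z/qt)-G(z,z)\big)$, so that

$$
[D_0^*,D_k]F=\frac M{1-qt}\Big(F[X]\,\Omega[z(1/qt-1)X]-F\big[X+(M-\widetilde M)/z\big]\Big)\Big|_{z^k}.
$$

The cases $k=\pm1$ read $[D_0^*,D_1]=\widetilde Me_1$ and $[D_0^*,D_{-1}]=M\widetilde Me_1^\perp$. With $(ii)$ and $(iii)$ they give $(iv)$. ∎

The next fact is usually quoted as a consequence of the Pieri rule. It follows directly from I.2.

**Proposition 1.2.** *There are edge weights $c$ and $d$ such that*

$$
e_1\widetilde H_\mu=\sum_{x\in A(\mu)}d(\mu,x)\,\widetilde H_{\mu+x},\qquad
e_1^\perp\widetilde H_\mu=\sum_{y\in R(\mu)}c(\mu-y,y)\,\widetilde H_{\mu-y}. \tag{1.3}
$$

**Proof.** Suppose $\widetilde H_\lambda$ occurs in $e_1\widetilde H_\mu$ or in $e_1^\perp\widetilde H_\mu$, and let $P=B_\lambda-B_\mu$. Then 1.2 $(iv)$ and I.2 give $P(q,t)\,P(1/q,1/t)=1$. The constant term of the left side counts the cells lying in exactly one of $\lambda$ and $\mu$. So there is exactly one such cell, and the degree tells whether it is added or removed. ∎

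Set $E_a=-Q_{a,1}$ and $V_b=-\frac1MQ_{b,-1}$, so that the left side of I.4 is $[V_b,E_a]$. By I.2, each step of the recursions I.3 multiplies a term of 1.3 by the cell added or removed. Hence

$$
E_a\widetilde H_\mu=\sum_{x\in A(\mu)}x^a\,d(\mu,x)\,\widetilde H_{\mu+x},\qquad
V_b\widetilde H_\mu=\sum_{y\in R(\mu)}y^b\,c(\mu-y,y)\,\widetilde H_{\mu-y}. \tag{1.4}
$$

Equivalently, $E_a=\nabla^ae_1\nabla^{-a}$ and $V_b=\nabla^{-b}e_1^\perp\nabla^b$.

**Remark 1.1.** In [5], $Q_{b,-1}$ is defined as the adjoint of $Q_{b,1}$ for the scalar product

$$
\langle p_\lambda,p_\mu\rangle_*=\chi(\lambda=\mu)\,(-1)^{|\mu|-l(\mu)}z_\mu\prod_i(1-q^{\mu_i})(1-t^{\mu_i}),
$$

for which the $\widetilde H_\mu$ are orthogonal. This agrees with I.3, because $D_0$ is self-adjoint and the adjoint of $e_1$ is $Me_1^\perp$.

We call the cells of $A(\mu)\cup R(\mu)$ the *corners* of $\mu$. Recall that $|A(\mu)|=|R(\mu)|+1$.

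**Lemma 1.1.** *No two corners of $\mu$ have ratio $qt$, and*

$$
-D_\mu=\sum_{x\in A(\mu)}x\;-\;qt\sum_{y\in R(\mu)}y. \tag{1.5}
$$

**Proof.** If $s$ is a cell and $qts$ is a corner, then $qs\in\mu$. So $s$ is neither addable nor removable.

If $\mu$ has $l$ rows, summing $B_\mu$ row by row gives

$$
-D_\mu=\sum_{i=1}^{l+1}t^{i-1}q^{\mu_i}-\sum_{i=1}^{l}t^iq^{\mu_i}.
$$

Term $i+1$ of the first sum cancels term $i$ of the second whenever $\mu_{i+1}=\mu_i$. What remains is 1.5. ∎

## 2. Proof of the basic identity

**Proof of Theorem I.2.** Let $\kappa,\kappa'$ be the two weights. We show that $\kappa(\mu,x)=\kappa'(\mu,x)$ for all $x\in A(\mu)$. The induction is on $|\mu|$ and, for fixed size, on $n(\mu)=\sum_i(i-1)\mu_i$. Let $\mu$ have $l$ rows.

Suppose first that $x$ lies in a row $i<l$. Let $y$ be the last cell of row $l$, and put $\nu=\mu-y$. Then $x$ and $y$ are distinct addable cells of $\nu$, and I.7 c) reads

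$$
\kappa(\mu,x)\,\kappa(\nu+x,y)=\kappa(\nu,x)\,\kappa(\nu,y).
$$

Both $\nu$ and $\nu+x$ precede $\mu$ in the induction, the latter because $n(\nu+x)=n(\mu)-(l-i)$. So the last three factors are the same for $\kappa$ and $\kappa'$, and they are nonzero. Hence $\kappa(\mu,x)=\kappa'(\mu,x)$.

At most two addable cells remain, in rows $l$ and $l+1$. Subtract I.7 a), b) for $\kappa'$ from the same equations for $\kappa$. The terms of the removable cells cancel by induction, and we are left with

$$
\sum_x x^k\big(\kappa(\mu,x)-\kappa'(\mu,x)\big)=0\qquad(k=0,1),
$$

where $x$ runs over at most two distinct monomials. This system has only the zero solution. ∎

Our first balanced weight comes from the operators.

**Proposition 2.1.** *The edge weight $\kappa(\nu,x)=c(\nu,x)\,d(\nu,x)$ is balanced, and for all $a,b\ge0$,*

$$
[V_b,E_a]\,\widetilde H_\mu=S_{a+b}(\kappa,\mu)\,\widetilde H_\mu. \tag{2.1}
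$$

**Proof.** By 1.4, the coefficient of $\widetilde H_\mu$ on the left is $S_{a+b}(\kappa,\mu)$. Another $\widetilde H_\lambda$ can occur only if $\mu=\nu+y$ and $\lambda=\nu+x$, where $\nu=\lambda\cap\mu$ and $x,y\in A(\nu)$ are distinct. In that case $V_bE_a$ reaches $\lambda$ only through $\nu+x+y$, and $E_aV_b$ reaches it only through $\nu$. So the coefficient of $\widetilde H_\lambda$ is

$$
x^ay^b\Big(d(\nu+y,x)\,c(\nu+x,y)-c(\nu,y)\,d(\nu,x)\Big).
$$

For $a=b=0$ this vanishes, since $[V_0,E_0]=1$. Thus

$$
d(\nu+y,x)\,c(\nu+x,y)=c(\nu,y)\,d(\nu,x), \tag{2.2}
$$

and the coefficient vanishes for all $a,b$. This proves 2.1.

Multiplying 2.2 by the same equation with $x$ and $y$ exchanged gives I.7 c). Condition a) is 2.1 for $[V_0,E_0]=1$. Finally, 1.2 $(iii)$ and $(ii)$ give $[V_1,E_0]=\frac1M[D_{-1},e_1]=D_0$, so b) follows from 2.1 and I.2. ∎

Our second balanced weight comes from $\Psi_\mu$. By 1.5,

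$$
\Psi_\mu(z)=\prod_{x\in A(\mu)}\frac{1-zx/qt}{1-zx}\prod_{y\in R(\mu)}\frac{1-qtzy}{1-zy}.
$$

By Lemma 1.1 no factor cancels, and $\Psi_\mu(\infty)=1/qt$. The partial fraction expansion therefore has the form

$$
\Psi_\mu(z)=\frac1{qt}+\Big(1-\frac1{qt}\Big)\sum_{s\in A(\mu)\cup R(\mu)}\frac{r_\mu(s)}{1-zs},\qquad r_\mu(s)\ne0. \tag{2.3}
$$

**Proposition 2.2.** *The nowhere vanishing edge weight $\rho(\nu,x)=r_\nu(x)$ is balanced, and for all $m\ge1$,*

$$
S_m(\rho,\mu)=\tfrac{qt}{qt-1}\,h_m\big[(1/qt-1)D_\mu\big]. \tag{2.4}
$$

**Proof.** We have $D_{\nu+y}=D_\nu+My$ and $(1/qt-1)M=(q+t+1/qt)-(1/q+1/t+qt)$. Therefore

$$
\Psi_{\nu+y}(z)=g(zy)\,\Psi_\nu(z),\qquad\text{where}\quad g(u)=\prod_{p\in\{q,\,t,\,1/qt\}}\frac{p-u}{1-pu}.
$$

Each of the three factors of $g$ equals $-1$ at $u=1$ and is inverted by $u\mapsto1/u$. Hence $g(1)=-1$ and $g(u)\,g(1/u)=1$. If $x,y\in A(\nu)$ are distinct, then $y/x=q^it^j$ with $ij<0$, so $g$ is regular at $y/x$. Comparing residues at $z=1/y$ and at $z=1/x$ gives

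$$
a)\ \ r_{\nu+y}(y)=-r_\nu(y),\qquad\qquad b)\ \ r_{\nu+y}(x)=g(y/x)\,r_\nu(x). \tag{2.5}
$$

Condition I.7 c) follows from 2.5 b) and $g(y/x)\,g(x/y)=1$. By 2.5 a), $S_k(\rho,\mu)=\sum_s s^k\,r_\mu(s)$, summed over all corners of $\mu$. So the constant term of 2.3 gives I.7 a), and the coefficient of $z^m$ gives 2.4. The case $m=1$ of 2.4 is I.7 b). ∎

**Proof of Theorem I.1.** By Theorem I.2, $\kappa=\rho$. So for $m=a+b\ge1$, formulas 2.1 and 2.4 give

$$
\tfrac1M[Q_{b,-1},Q_{a,1}]\,\widetilde H_\mu=\tfrac{qt}{qt-1}\,h_m\big[(MB_\mu-1)(1/qt-1)\big]\,\widetilde H_\mu
$$

for every $\mu$. This is I.4. ∎

## 3. Consequences for Pieri rules and standard tableaux

The product $cd$ does not depend on how the $\widetilde H_\mu$ are scaled. To separate its factors we now use the standard normalization $\widetilde H_\mu[1]=1$. Put

$$
f(u)=\Omega[\widetilde Mu]=\frac{(1-u/q)(1-u/t)}{(1-u)(1-u/qt)}.
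$$

As rational functions, $\Omega[-Mu]=1/f(1/u)$ and $g(u)=f(u)/f(1/u)$. The following formulas are obtained in [5, §3] from Macdonald's rule.

**Theorem 3.1.** *For $x\in A(\nu)$,*

$$
a)\ \ d(\nu,x)=\frac1x\,\frac{\prod_{y\in R(\nu)}(1-qty/x)}{\prod_{x'\in A(\nu),\,x'\ne x}(1-x'/x)},\qquad
b)\ \ c(\nu,x)=\frac{1-qtx}{1-qt}\prod_{s\in\nu}f(s/x). \tag{3.1}
$$

**Proof.** Let $\delta(\nu,x)$ be the right side of a). By 1.5 and partial fractions,

$$
\sum_{x\in A(\nu)}\frac{x\,\delta(\nu,x)}{1-zx}=\Omega[-zD_\nu]=\frac1{1-z}\prod_{s\in\nu}\frac1{f(1/(zs))}. \tag{3.2}
$$

Neither $d$ nor $\delta$ ever vanishes, by $cd=\rho$ and Lemma 1.1. We claim that both satisfy

$$
\sum_xd(\nu,x)=\sum_xx\,d(\nu,x)=1,\qquad
\frac{d(\nu+x,y)}{d(\nu,y)}=g(x/y)\,\frac{d(\nu+y,x)}{d(\nu,x)}. \tag{3.3}
$$

For $\delta$, the two sums come from 3.2 at $z\to\infty$ and at $z=0$. The last relation holds because 3.2 gives $\delta(\nu+y,x)=\delta(\nu,x)/f(x/y)$.

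For $d$, the two sums are the values of $E_0\widetilde H_\nu$ and $E_1\widetilde H_\nu$ at $X=1$. Both equal $1$, since $E_0=e_1$, $E_1=-D_1$ and

$$
(D_1F)[1]=F[1+M/z]\,(1-z)\big|_{z^1}=-F[1].
$$

The last relation follows by substituting $c=\rho/d$ in 2.2 and using 2.5 b).

The induction that proved Theorem I.2 now applies with 3.3 in place of I.7, and gives $d=\delta$.

For b), write $\Psi_\nu(z)=\Omega[-zD_\nu]\,(1-z/qt)\prod_{s\in\nu}f(zs)$. The last product is regular at $z=1/x$, since neither $x$ nor $qtx$ lies in $\nu$. Comparing residues there gives

$$
\Big(1-\frac1{qt}\Big)\,c(\nu,x)\,d(\nu,x)=x\,d(\nu,x)\Big(1-\frac1{qtx}\Big)\prod_{s\in\nu}f(s/x),
$$

which is b). ∎

We end with the expansion in Theorem I.3 of [5]. Let $w_\mu=\langle\widetilde H_\mu,\widetilde H_\mu\rangle_*$, and let $ST(\mu)$ be the set of standard tableaux of shape $\mu$.

**Theorem 3.2.** *Write $x_k$ for the cell of the tableau $T$ that contains $k$. For $a_1,\dots,a_n\ge0$,*

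$$
\frac1{M^n}\,Q_{a_n,1}\cdots Q_{a_1,1}\,(-1)^n=\sum_{\mu\vdash n}\frac{\widetilde H_\mu}{w_\mu}\sum_{T\in ST(\mu)}\ \prod_{k=2}^nx_k^{a_k}\,\frac{1-qtx_k}{1-qt}\prod_{1\le h<k\le n}f(x_h/x_k). \tag{3.4}
$$

**Proof.** The left side is $M^{-n}E_{a_n}\cdots E_{a_1}1$. By 1.4 it is a sum over standard tableaux, in which the step from $\nu$ to $\nu+x_k$ contributes $x_k^{a_k}\,d(\nu,x_k)/M$. Since the adjoint of $e_1$ is $Me_1^\perp$, we have

$$
d(\nu,x)/M=c(\nu,x)\,w_\nu/w_{\nu+x}.
$$

The ratios of norms telescope to $1/w_\mu$. Inserting 3.1 b) and $x_1=1$ gives 3.4. ∎
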